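\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\MD}{\mathsf{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Poly}{\mathrm{Poly}}
\DeclareMathOperator{\spn}{span}

\begin{document}
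\title[A short proof of hypoellipticity with additive noise]
{A Short Proof of Hypoellipticity for Infinite-Dimensional Systems with Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakhtin and Mattingly gave bracket conditions for the existence and
smoothness of densities of finite-dimensional projections of an evolution
equation with polynomial nonlinearity and degenerate additive noise. We give
a short proof of both statements and of the accompanying lower bound on the
Malliavin matrix. The main difficulty in earlier proofs is a non-adapted
substitute for Norris' lemma. By averaging in time, we reduce it to the
finiteness of negative moments of a chi-square variable.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a nonlinear evolution equation into which noise enters
along finitely many directions. The question is whether the other
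coordinates of the solution acquire a regular law. The finite-dimensional
case shows where the difficulty lies.

If $dx=F(x)\,dt+\sum_k g_k\,dW_k$ in Euclidean space, H\"ormander's theorem
\cite{Hor67} gives a smooth density as soon as the $g_k$ and their iterated
brackets with $F$ span the space. Malliavin's proof \cite{Mal78} rests on a
lower bound for a covariance matrix. After multiplication by the inverse
Jacobian, this matrix is an integral of squares of semimartingales. Norris'
lemma \cite{Nor86} says that if such a semimartingale is small, then so are
its drift and diffusion coefficients, and these are given by the next
brackets.

The Jacobian of a parabolic equation has no bounded inverse. Ocone
\cite{Oco88}, and then Mattingly and Pardoux \cite{MP06}, worked instead with
the backward adjoint equation, whose solution depends on the future. Bakhtin
and Mattingly \cite{BM07} extended this approach to all polynomial
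nonlinearities. In place of Norris' lemma one must show that if
\[
  Z(t)=\sum_\alpha c_\alpha(t)\,W(t)^\alpha
\]
is small, then so are its coefficients, which are regular in time but not
adapted.

Hairer and Mattingly \cite{HM11} reported errors in the quantitative part of
\cite{BM07} and gave a correct proof in a related setting. They construct
exceptional sets of very small probability, outside which the implication
holds in the supremum norm for all Lipschitz coefficients. Hairer and Pillai
\cite{HP13} derived a pathwise Norris lemma from \emph{H\"older roughness}.
This is a lower bound on the increments of the noise that holds
simultaneously at all times, at all scales and in all directions, and it is
proved through small-ball estimates. Gerasimovi\v cs and Hairer \cite{GH19}
applied that lemma to SPDEs by means of rough paths.

Our observation is that no such uniformity is needed. The Malliavin matrix is
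an integral over time, so one can stay in $L^2(dt)$ throughout. By Fubini's
theorem it then suffices to look at one deterministic time, one scale, and a
fixed number $n$ of consecutive increments of $W$. These form an $n\times d$
Gaussian matrix, whose left inverse has as many moments as we like when $n$
is large. Applying the left inverse to the increments of $Z$ recovers the
gradient of the polynomial. No small-ball estimate, net, union bound over
times or scales, or stochastic or rough integral is used. The whole proof of
the lower bound on the Malliavin matrix is contained in
Sections~\ref{sec:proof} and~\ref{sec:wiener}.

The backward equation and the expansion in powers of $W$ are taken from
\cite{Oco88,MP06,BM07}, and the treatment of non-constant brackets is
modelled on \cite{HM11}. Estimating a derivative by comparing increments is
the idea of \cite[Proposition~1]{HP13}, which is the closest earlier
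argument. Our bookkeeping of small quantities is a variant of that in
\cite{Hai11}. Bounding the inverse of a random matrix through the distances
between its columns is standard; see for instance \cite{RV08}. What we have
not seen elsewhere is the use of this bound, averaged in time, in place of
roughness.

We prove the two main theorems of \cite{BM07}, numbered 3.1 and 3.3 there,
under weaker hypotheses. We also prove their extensions to non-constant
brackets. These need a correction, since they fail as printed when there is a
deterministic force; Remark~\ref{rem:compare} says exactly what is changed.
References to \cite{BM07} use the numbering of the arXiv version of October
2006, and none of its results is used.

\vspace{1ex}
\noindent\textbf{Organization:} Sections~\ref{sec:setting}
and~\ref{sec:basic} contain the setting and the main theorems.
Section~\ref{sec:malliavin} reduces them to statements about the Malliavin
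matrix. The general results are stated in Section~\ref{sec:general} and
proved in Section~\ref{sec:proof}, using estimates on Wiener polynomials
established in Section~\ref{sec:wiener}. The last two sections derive from
the abstract hypotheses the facts we need on differentiability with respect
to the noise and on regularity in time. They do not involve brackets.

\section{General Setting}\label{sec:setting}

Let $\VV\subset\HH\subset\VV'$ be separable Hilbert spaces with dense
embeddings. The norms of $\HH$ and $\VV$ are $|\cdot|\le\|\cdot\|$, and
$\ip{\cdot}{\cdot}$ denotes both the inner product of $\HH$ and the duality
between $\VV'$ and $\VV$. A \emph{continuous polynomial} is a finite sum of
terms $Q_j(x,\dots,x)$, $j\ge0$, with $Q_j$ bounded, symmetric and
$j$-linear. We study
\begin{equation}\label{eq:spde}
  du=\big(F(u)+f(t)\big)\,dt+G\,dW,\qquad F=L+N,\qquad 0\le t\le T .
\end{equation}
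Here $L:\VV\to\VV'$ is bounded and linear, $N=N_2+\dots+N_m$ is a continuous
polynomial from $\VV$ to $\HH$, and $f$ is a bounded deterministic
$\HH$-valued function. The Wiener process $W$ is $d$-dimensional, and
$Gw=\sum_k w_kg_k$ with $g_k\in\VV$ and $Lg_k\in\HH$.

The initial condition is fixed. As in \cite{BM07}, we assume that $u(t)$ is a
function of $W|_{[0,t]}$ and that, almost surely, $u$ solves \eqref{eq:spde}
and belongs to $C((0,T],\VV)$. Put $X=u-GW$, so that $X'=F(u)+f$. We fix
$T_0\in(0,T)$ and write $I=[T_0,T]$.

On a compact interval, let $\Wc$ be the space of $v\in L^2(\VV)$ with
$v'\in L^2(\VV')$. It embeds in $C(\HH)$, and the product rule holds for the
inner product of two of its elements \cite{DL88}. The following combines
Assumptions 1 and 2 of \cite{BM07}.

\begin{assumption}\label{a:1}
Almost surely, for all $0<s<t\le T$ and $\phi\in\HH$, each of the problems
\begin{align*}
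  \partial_\sigma J_{s,\sigma}\phi&=DF(u(\sigma))J_{s,\sigma}\phi
    &&\text{on }[s,T], & J_{s,s}\phi&=\phi,\\
  \partial_\sigma K_{\sigma,t}\phi&=-DF(u(\sigma))^*K_{\sigma,t}\phi
    &&\text{on }[s,t], & K_{t,t}\phi&=\phi,
\end{align*}
has a unique solution in $\Wc$.
\end{assumption}

By the closed graph theorem, the solutions are bounded linear functions of
$\phi$. Suppose that $v\in\Wc$ solves $v'=DF(u)v+r$ with $r\in L^2(\HH)$. The
product rule for $\ip{v}{K_{\cdot,t}\phi}$ gives $K_{s,t}=J_{s,t}^*$ (take
$r=0$) and Duhamel's formula
\begin{equation}\label{eq:duhamel}
  v(t)=J_{s,t}v(s)+\int_s^tJ_{\sigma,t}\,r(\sigma)\,d\sigma .
\end{equation}

\section{Basic Results}\label{sec:basic}

Throughout, $S$ is a finite-dimensional subspace of $\HH$ and $\Pi$ is the
orthogonal projection onto $S$.

\subsection{Existence of densities}
Let $\Gc_1=\spn\{g_1,\dots,g_d\}$. Let $\Gc_{n+1}$ be spanned by $\Gc_n$ and
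by those vectors
\[
  N_m(b,g_{k_1},\dots,g_{k_{m-1}}),\qquad b\in\Gc_n,\quad Lb\in\HH,
\]
that belong to $\VV$. Put $\Gc_\infty=\bigcup_n\Gc_n$.

\begin{theorem}\label{th:acA}
Under Assumption~\ref{a:1}, if $S$ lies in the $\HH$-closure of $\Gc_\infty$,
then the law of $\Pi u(T)$ is absolutely continuous on $S$.
\end{theorem}

The moment bound in Assumption 3 of \cite{BM07} is not needed here.

\subsection{Smoothness of densities}

\begin{assumption}\label{a:2}
There are $\gamma<1$ and a random variable $R$ with finite moments of all
orders such that, for all $s<t$ in $I$, all $k$ and all $\|\phi\|\le1$,
\begin{gather*}
  \|X(t)\|+\|X'\|_{L^2(I,\HH)}\le R,\qquad
  \|K_{s,T}\phi\|+\|\partial_sK_{s,T}\phi\|_{L^2(I,\HH)}\le R,\\
  \|J_{s,t}g_k\|+(t-s)^\gamma|J_{s,t}|_{\HH\to\VV}\le R .
\end{gather*}
\end{assumption}

This follows from Assumptions 4--6 of \cite{BM07}, which require $X$ and
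$K_{\cdot,T}\phi$ to be Lipschitz in $\HH$. The weakening is useful: an orbit
of the heat semigroup that starts in $H^1$ has a square-integrable derivative
in $L^2$, but need not be Lipschitz. Enlarging $R$, we assume that it also
dominates $1$, $\sup_I\|u\|$ and the H\"older norm $\|W\|_{C^{1/3}(I)}$.

\begin{definition}
$\Poly_1$ is the space of continuous polynomials $Q:\VV\to\HH$ whose terms of
degree $j\ge1$ satisfy
$|Q_j(x_1,\dots,x_j)|_{\VV'}\le C|x_1|\,\|x_2\|\cdots\|x_j\|$.
\end{definition}

\begin{theorem}\label{th:smoothA}
Under Assumptions~\ref{a:1} and~\ref{a:2}, if $N\in\Poly_1$ and $S\subset\VV$
lies in the $\HH$-closure of $\Gc_\infty$, then $\Pi u(T)$ has a $C^\infty$
density on $S$.
\end{theorem}

\section{Malliavin Calculus}\label{sec:malliavin}

We vary the noise only on $I$. The corresponding Malliavin matrix is
\[
  \ip{\MM\phi}{\phi}=\sum_{k=1}^d\int_I\ip{g_k}{K_{s,T}\phi}^2\,ds .
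\]
The matrix in \cite{BM07} is the integral over all of $[0,T]$, so lower
bounds on $\MM$ apply to it as well. The following two criteria are of a
standard kind. We prove them in Sections~\ref{sec:linear}
and~\ref{sec:higher}, respectively.

\begin{proposition}\label{p:ac}
Under Assumption~\ref{a:1}, if $\MM$ is almost surely positive definite on
$S$, then the law of $\Pi u(T)$ is absolutely continuous.
\end{proposition}

\begin{proposition}\label{p:smooth}
Under Assumptions~\ref{a:1} and~\ref{a:2}, if
$\min\{\ip{\MM\phi}{\phi}:\phi\in S,\ |\phi|=1\}$ has finite negative moments
of all orders, then $\Pi u(T)$ has a $C^\infty$ density.
\end{proposition}

\section{General Results}\label{sec:general}

For a continuous polynomial $Q:\VV\to\HH$, let $\partial_kQ(x)=DQ(x)g_k$.
This is the bracket of $Q$ with $g_k$, and $\partial_k$ preserves $\Poly_1$.
In multi-index notation, Taylor's formula is the finite sum
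$Q(x+Gw)=\sum_\alpha\partial^\alpha Q(x)\,w^\alpha/\alpha!$.

\begin{definition}\label{def:adm}
Let $Q,B:\VV\to\HH$ be continuous polynomials. We say that $Q$ is
\emph{admissible with bracket} $B$, and write $B=[F,Q]$, if almost surely
\begin{itemize}
\item[(i)] $(\partial^\alpha Q)(X)\in\Wc(I)$ for every $\alpha$, and
\item[(ii)] $\displaystyle B(u)=DF(u)Q(u)-\sum_\alpha\frac{W^\alpha}{\alpha!}
  \,\frac{d}{dt}(\partial^\alpha Q)(X)$ almost everywhere on $I$.
\end{itemize}
\end{definition}

When $f=0$ and the chain rule applies, the sum in (ii) is $DQ(u)F(u)$, so
(ii) holds for the Lie bracket $B=DF\,Q-DQ\,F$. For any $f$, a constant field
$b\in\VV$ with $Lb\in\HH$ is admissible, with $[F,b](x)=Lb+DN(x)b$.

Let $\Hc$ be the smallest vector space of continuous polynomials that
contains the $g_k$, is invariant under the $\partial_k$, and contains the
brackets of its admissible elements. Define $\Hc^1\subset\Poly_1$ in the same
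way, using only the brackets that belong to $\Poly_1$.

\begin{theorem}\label{th:acB}
Under Assumption~\ref{a:1}, let $Q_1,Q_2,\ldots\in\Hc$ be such that the
vectors $\Pi Q_i(X(T))$ span $S$ almost surely. Then the law of $\Pi u(T)$ is
absolutely continuous.
\end{theorem}

\begin{theorem}\label{th:smoothB}
Under Assumptions~\ref{a:1} and~\ref{a:2}, let $U$ be a nonempty subset of
the unit ball of $\VV$, and let $Q_1,\dots,Q_l\in\Hc^1$. Suppose that
\[
  \Lambda=\inf_{\phi\in U}\max_i|\ip{Q_i(X(T))}{\phi}|
\]
has finite negative moments of all orders. Then, for every $p$,
\begin{equation}\label{eq:spectral}
  \PP\Big\{\inf_{\phi\in U}\ip{\MM\phi}{\phi}<\eps\Big\}=O(\eps^p)
  \qquad\text{as }\eps\to0 .
\end{equation}
If moreover $S\subset\VV$ and $U\supset\{\phi\in S:\|\phi\|=1\}$, then
$\Pi u(T)$ has a $C^\infty$ density.
\end{theorem}

The choice $U=\{\|\phi\|\le1,\ \|\Pi\phi\|\ge\delta\}$ gives the spectral
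bound of \cite[Theorem 7.4]{BM07}.

\begin{proof}[Proof of Theorems~\ref{th:acA} and~\ref{th:smoothA}]
If $b\in\VV$ and $Lb\in\HH$, then
\[
  \partial_{k_1}\cdots\partial_{k_{m-1}}[F,b]
  =m!\,N_m(b,g_{k_1},\dots,g_{k_{m-1}}),
\]
and $[F,b]\in\Poly_1$ whenever $N\in\Poly_1$. By induction
$\Gc_\infty\subset\Hc$, and $\Gc_\infty\subset\Hc^1$ if $N\in\Poly_1$. The
space $\Pi\Gc_\infty$ is dense in $S$, hence equal to it. So we can choose
constant fields $Q_1,\dots,Q_l\in\Gc_\infty$ whose projections span $S$. Now
apply Theorem~\ref{th:acB}, or Theorem~\ref{th:smoothB} with
$U=\{\phi\in S:\|\phi\|=1\}$, for which $\Lambda$ is a positive constant.
\end{proof}

\begin{remark}\label{rem:compare}
Theorems 6.2 and 6.4 of \cite{BM07} use the Lie bracket $DF\,Q-DQ\,F$ for
every $f$, and in that form they are false. Consider
\[
  dx=dW,\qquad dy=(1-y)\,dt,\qquad dz_1=xy\,dt,\qquad dz_2=x\,dt,
\]
started at $(0,1,0,0)$, so that $F=(0,-y,xy,x)$ and $f=(0,1,0,0)$. The first
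bracket is $Q=(0,0,y,1)$, and $DF\,Q-DQ\,F=(0,0,y,0)$. Since $y\equiv1$,
these two fields span the $(z_1,z_2)$-plane along the solution. Yet
$z_1\equiv z_2$.

Condition (ii) corrects this. There are two other differences. First,
\cite{BM07} imposes (i) only for $\alpha=0$. For the smoothness theorem with
$f=0$, Remark~\ref{rem:weak} removes (i) altogether. Second, we require the
brackets used for smoothness to lie in $\Poly_1$, a property that is asserted
and used in \cite[Corollary 7.7]{BM07}. None of this affects constant fields.
The sets of brackets of a given order in \cite{BM07} are bounded subsets of
finite-dimensional spaces, so nothing is lost by working with a list of
fields $Q_i$.
\end{remark}

\section{Proof of General Results}\label{sec:proof}

We write $\|\cdot\|_2$ for the norm of $L^2(I)$. For a function $v$ on $I$,
put
\[
  \Delta_h(v)=\Big(\int_{T_0}^{T-h}|v(t+h)-v(t)|^2\,dt\Big)^{1/2}.
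\]
The notation $A\lesssim A'$ means $A\le CR^CA'$, where $C$ is deterministic
and does not depend on $h$, $\eps$ or $\phi$.

The next lemma is proved in Section~\ref{sec:wiener}. It holds with any
compact interval in place of $I$. Its inequalities are pathwise, so the
coefficients may depend on $W$ in any way.

\begin{lemma}\label{l:wiener}
Let $P(t,w)=\sum_{|\alpha|\le\ell}c_\alpha(t)w^\alpha$ have continuous
coefficients, and let $R\ge1$ bound $\|W\|_{C^{1/3}}$ and all
$\sup_I|c_\alpha|$. Put $Z(t)=P(t,W(t))$ and
$Z_k(t)=\partial_{w_k}P(t,W(t))$. Fix $n\ge d+2$, and let
$0<h<\min(1,|I|/n)$.
\begin{itemize}
\item[(a)] There are random variables $\Gamma_h$, not depending on $P$, with
$\sup_h\E\,\Gamma_h^{\,n-d}<\infty$ and
\[
  \|Z_k\|_2^2\lesssim h+\Gamma_h\,h^{-1/2}
  \Big(\|Z\|_2+\max_\alpha\Delta_h(c_\alpha)+h^{2/3}\Big).
\]
\item[(b)] Suppose also that $\|c_\alpha\|_{H^1(I)}\le R$, and that
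$\sum_\alpha c_\alpha'W^\alpha=Y$ almost everywhere, where
$\|Y\|_{C^{1/3}}\le R$. Then
\[
  \|Y\|_2\lesssim h^{-1}\max_\alpha\|c_\alpha\|_2+h^{1/3}.
\]
\end{itemize}
\end{lemma}

Given $\phi\in\HH$, let $\rho(t)=K_{t,T}\phi$. For a continuous polynomial
$Q$, define
\[
  y_Q=\ip{Q(u)}{\rho},\qquad z_Q=\ip{Q(X)}{\rho}.
\]
Taylor's formula gives
\begin{equation}\label{eq:taylor}
  y_Q=\sum_\alpha\frac{W^\alpha}{\alpha!}\,z_{\partial^\alpha Q},\qquad
  z_Q=\sum_\alpha\frac{(-W)^\alpha}{\alpha!}\,y_{\partial^\alpha Q}.
\end{equation}
We apply Lemma~\ref{l:wiener} with $c_\alpha=z_{\partial^\alpha Q}/\alpha!$,
so that $Z=y_Q$ and $Z_k=y_{\partial_kQ}$. If $Q$ is admissible, the product
rule and the equation $\rho'=-DF(u)^*\rho$ give
\begin{equation}\label{eq:bracket}
  \sum_\alpha\frac{W^\alpha}{\alpha!}\,z_{\partial^\alpha Q}'=-y_{[F,Q]}
  \qquad\text{almost everywhere on }I .
\end{equation}

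\subsection{Absolute continuity}

\begin{proof}[Proof of Theorem~\ref{th:acB}]
Let $\Nc$ be the vector space of all $Q$ such that, almost surely,
$y_Q\equiv0$ on $I$ for every $\phi$ with $\ip{\MM\phi}{\phi}=0$. It contains
the $g_k$.

Let $Q\in\Nc$, take such a $\phi$, and work on $[T_0,T_1]$ with $T_1<T$. By
Lemma~\ref{l:time} below, $\Delta_h(X)$ measured in $\VV$ and
$\Delta_h(\rho)$ measured in $\HH$ are both $o(h^{1/2})$. Since $X$ and
$\rho$ are bounded in these spaces,
$\Delta_h(z_{\partial^\alpha Q})=o(h^{1/2})$ for every $\alpha$.
Lemma~\ref{l:wiener}(a) with $n=d+2$ therefore gives, pathwise,
\[
  \|y_{\partial_kQ}\|_2^2\le O(h)+\Gamma_h\cdot o(1).
\]
By Fatou's lemma, $\liminf_{j\to\infty}\Gamma_{1/j}<\infty$ almost surely. So
$y_{\partial_kQ}$ vanishes on $[T_0,T_1]$, and by continuity on $I$. Thus
$\partial_kQ\in\Nc$.

By \eqref{eq:taylor} all the $z_{\partial^\alpha Q}$ now vanish. If $Q$ is
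admissible, \eqref{eq:bracket} gives $[F,Q]\in\Nc$. Hence $\Hc\subset\Nc$.

Almost surely, then, every $\phi\in S$ with $\ip{\MM\phi}{\phi}=0$ satisfies
$\ip{Q_i(X(T))}{\phi}=z_{Q_i}(T)=0$ for all $i$, and so is zero.
Proposition~\ref{p:ac} applies.
\end{proof}

\subsection{Smoothness of the density}

\begin{proof}[Proof of Theorem~\ref{th:smoothB}]
Let $A_\eps$ be the event in \eqref{eq:spectral}. On $A_\eps$, let
$\phi=\phi_\eps$ be an element of $U$ with $\ip{\MM\phi}{\phi}<\eps$. Off
$A_\eps$, put $\phi=0$. The choice can be made measurable, because the
infimum may be taken over a fixed countable $\HH$-dense subset of $U$.

For $Q\in\Poly_1$ and $s<t$ in $I$,
\begin{align*}
  |z_Q(t)-z_Q(s)|
  &\le|Q(X(t))-Q(X(s))|_{\VV'}\|\rho(t)\|+|Q(X(s))|\,|\rho(t)-\rho(s)|\\
  &\lesssim\int_s^t\big(|X'|+|\rho'|\big).
\end{align*}
With Assumption~\ref{a:2} and \eqref{eq:taylor}, this gives
\begin{equation}\label{eq:apriori}
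  \|z_Q\|_{H^1(I)}\lesssim1,\qquad \Delta_h(z_Q)\lesssim h,\qquad
  \|y_Q\|_{C^{1/3}}\lesssim1 .
\end{equation}
So Lemma~\ref{l:wiener} applies, with $R$ replaced by $CR^C$.

Call a family of nonnegative random variables indexed by $\eps$
\emph{small} if there is one $\theta>0$ such that its $L^p(\Omega)$ norm is
$O(\eps^\theta)$ for every $p$. Sums and positive powers of small families
are small. By H\"older's inequality, multiplication by $R^C$ preserves
smallness and the exponent $\theta$. Let $\Nc$ be the vector space of all
$Q\in\Poly_1$ for which $\|y_Q\|_2$ is small. It contains the $g_k$, since
$\|y_{g_k}\|_2^2\le\eps$.

\emph{Brackets with the noise.} Let $Q\in\Nc$ have exponent $\theta$, and
take $h=\eps^\theta$. By Lemma~\ref{l:wiener}(a) and \eqref{eq:apriori},
\[
  \|y_{\partial_kQ}\|_2^2\lesssim
  h+\Gamma_h\big(h^{-1/2}\|y_Q\|_2+h^{1/6}\big).
\]
Given an integer $p\ge1$, choose $n=d+2p$. By H\"older's inequality, the left
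side is $O(\eps^{\theta/6})$ in $L^p(\Omega)$. The choice of $n$ affects the
constant but not the exponent, so $\partial_kQ\in\Nc$. By \eqref{eq:taylor},
it follows that
\begin{equation}\label{eq:zsmall}
  \max_\alpha\|z_{\partial^\alpha Q}\|_2\ \text{ is small for every }Q\in\Nc .
\end{equation}

\emph{Brackets with the drift.} Let $Q\in\Nc$ be admissible, with
$[F,Q]\in\Poly_1$. Let $\theta$ be an exponent for \eqref{eq:zsmall}, and
take $h=\eps^{\theta/2}$. By \eqref{eq:bracket}, \eqref{eq:apriori} and
Lemma~\ref{l:wiener}(b),
\[
  \|y_{[F,Q]}\|_2\lesssim
  \eps^{-\theta/2}\max_\alpha\|z_{\partial^\alpha Q}\|_2+\eps^{\theta/6}.
\]
So $[F,Q]\in\Nc$, and we conclude that $\Hc^1\subset\Nc$.

\emph{Conclusion.} Every $z\in H^1(I)$ satisfies
$z(T)^2\le C\|z\|_2\|z\|_{H^1}$. By \eqref{eq:apriori} and \eqref{eq:zsmall},
the family
\[
  \Xi_\eps=\max_i|z_{Q_i}(T)|=\max_i|\ip{Q_i(X(T))}{\phi_\eps}|
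\]
is therefore small, say with exponent $\theta$. On $A_\eps$ we have
$\Xi_\eps\ge\Lambda$. Hence, for every $p$,
\[
  \PP(A_\eps)\le\E(\Xi_\eps/\Lambda)^p
  \le\big(\E\,\Xi_\eps^{2p}\;\E\Lambda^{-2p}\big)^{1/2}=O(\eps^{\theta p}).
\]
This proves \eqref{eq:spectral}. The last assertion follows from
Proposition~\ref{p:smooth}.
\end{proof}

\begin{remark}\label{rem:weak}
Admissibility was used only through \eqref{eq:bracket}. Under
Assumption~\ref{a:2} with $f=0$, that identity does not require condition
(i). Indeed, $X'=F(u)$ and $\rho'=-DF(u)^*\rho$ then lie in $\HH$ for almost
every $t$. For $Q\in\Poly_1$, the derivative $DQ(x)$ is a bounded map
$\HH\to\VV'$ that depends continuously on $x\in\VV$. By the ordinary chain
rule, the left side of \eqref{eq:bracket} equals
\[
  \ip{DQ(u)F(u)}{\rho}-\ip{Q(u)}{DF(u)^*\rho}.
\]
This is $-\ip{[F,Q](u)}{\rho}$ for the Lie bracket read in weak form. So for
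$f=0$, Theorem~\ref{th:smoothB} holds with all Lie brackets that belong to
$\Poly_1$.
\end{remark}

\section{Non-adapted polynomials of Wiener processes}\label{sec:wiener}

The following fact is our replacement for Norris' lemma.

\begin{lemma}\label{l:gauss}
Let $n>d$, and let $\xi_1,\dots,\xi_n$ be independent standard Gaussian
vectors in $\R^d$. There is a function $\Gamma$ of $(\xi_1,\dots,\xi_n)$ with
$\E\,\Gamma^{n-d}<\infty$ such that
\[
  \max_k|a_k|\le\Gamma\sum_{j=1}^n|a\cdot\xi_j|\qquad\text{for all }a\in\R^d .
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d\in\R^n$ be the columns of the matrix with rows $\xi_j$.
Let $\delta_k$ be the distance from $v_k$ to the span of the other columns.
Conditionally on those columns, $\delta_k^2$ is chi-square with $n-d+1$
degrees of freedom, so $\E\,\delta_k^{-(n-d)}<\infty$. The vector
$(a\cdot\xi_j)_j=\sum_ka_kv_k$ has length at least $|a_k|\delta_k$ for each
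$k$. Take $\Gamma=\max_k\delta_k^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wiener}]
(a) For $t\in I_h=[T_0,T-nh]$, let $\Gamma(t)$ be given by
Lemma~\ref{l:gauss} for the vectors
\[
  \xi_j(t)=h^{-1/2}\big(W(t+jh)-W(t+(j-1)h)\big),\qquad 1\le j\le n .
\]
Put $\Gamma_h=\|\Gamma(\cdot)\|_{L^2(I_h)}$. The law of $\Gamma(t)$ depends
on neither $t$ nor $h$, and $n-d\ge2$. So Jensen's inequality and Fubini's
theorem bound $\E\,\Gamma_h^{\,n-d}$ uniformly in $h$.

Let $a(t)=(Z_1(t),\dots,Z_d(t))$. For $0\le j\le n$, Taylor's formula in $w$
gives
\begin{gather*}
  Z(t+jh)-Z(t)=a(t)\cdot\big(W(t+jh)-W(t)\big)+r_j(t),\\
  |r_j(t)|\lesssim\max_\alpha|c_\alpha(t+jh)-c_\alpha(t)|+h^{2/3}.
\end{gather*}
Subtract the identities for $j$ and $j-1$, and use
$\Delta_{jh}\le j\Delta_h$. This yields
\[
  h^{1/2}\,\|a\cdot\xi_j\|_{L^2(I_h)}\lesssim
  \|Z\|_2+\max_\alpha\Delta_h(c_\alpha)+h^{2/3}.
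\]
By Lemma~\ref{l:gauss} and the Cauchy--Schwarz inequality,
\[
  \int_{I_h}|Z_k|\,dt\le\Gamma_h\sum_{j=1}^n\|a\cdot\xi_j\|_{L^2(I_h)} .
\]
Finally, $|Z_k|\lesssim1$ and $I\setminus I_h$ has length $nh$, so
$\|Z_k\|_2^2\lesssim h+\int_{I_h}|Z_k|\,dt$.

(b) For $t\in[T_0,T-h]$,
\begin{multline*}
  \sum_\alpha\big(c_\alpha(t+h)-c_\alpha(t)\big)W(t)^\alpha-hY(t)\\
  =\int_t^{t+h}\Big(\sum_\alpha c_\alpha'(s)
   \big(W(t)^\alpha-W(s)^\alpha\big)+Y(s)-Y(t)\Big)\,ds .
\end{multline*}
The integrand is $\lesssim h^{1/3}(1+\sum_\alpha|c_\alpha'(s)|)$, so the
right side has norm $\lesssim h^{4/3}$ in $L^2([T_0,T-h])$. Divide by $h$.
The remaining interval $[T-h,T]$ contributes at most $Rh^{1/2}$ to
$\|Y\|_2$.
\end{proof}

\section{Higher Malliavin derivatives}\label{sec:higher}

We use three textbook facts, in which $\MD$ is the Malliavin derivative and
$\D^{j,p}$ are the Sobolev spaces on Wiener space.
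\begin{itemize}
\item[(M1)] A variable with chaos expansion $Y=\sum_nI_n(f_n)$ belongs to
$\D^{j,2}$ if and only if $j!\sum_n\binom nj I_{n-j}(f_n)$ converges in
$L^2$. The sum is then $\MD^jY$ \cite[Section 1.2]{Nua06}.
\item[(M2)] If $Y\in\D^{j,2}$ and $Y,\MD Y,\dots,\MD^jY$ have finite moments
of order $p>2$, then $Y\in\D^{j,p}$ \cite[Proposition 1.5.5]{Nua06}.
\item[(M3)] Let $Y$ be a random vector with components in $\D^\infty$, whose
Malliavin determinant has all negative moments. Then
$|\xi^\beta\,\E e^{i\xi\cdot Y}|\le C_\beta$ for every multi-index $\beta$
and all $\xi$. The constant is bounded by a polynomial in finitely many of
these moments and of the Sobolev norms of $Y$
\cite[Proposition 2.1.4 and its proof]{Nua06}.
\end{itemize}
We apply them to the increments of $W$ on $I$, conditionally on
$W|_{[0,T_0]}$, and write $\E_0$ for the conditional expectation. For
$\eta\in L^2(I,\R^d)$, let $\bar\eta(t)=\int_{T_0}^{t\vee T_0}\eta$. The
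derivatives will be identified through the shifts $\bar\eta$, in the spirit
of \cite{Sug85}.

\begin{lemma}\label{l:Dinfty}
Under Assumptions~\ref{a:1} and~\ref{a:2}, for each $\psi\in\HH$ the variable
$Y=\ip{u(T)}{\psi}$ belongs to $\D^\infty$, conditionally on $W|_{[0,T_0]}$.
All its derivatives have finite unconditional moments of every order, and
$\MD_sY=G^*K_{s,T}\psi$.
\end{lemma}

\begin{proof}
Fix $\eta$. For $0<\eps\le1$, let $u^\eps$ be the solution driven by
$W+\eps\bar\eta$, and put $v=u^\eps-u$. In this proof $O(\eps^j)$ refers to
all $L^p(\Omega)$ norms, taken after the norm
$\|\cdot\|_\infty=\sup_I\|\cdot\|$ in the case of paths. By the
Cameron--Martin formula and H\"older's inequality, $u^\eps=O(1)$.

Since $v(T_0)=0$, formula \eqref{eq:duhamel} gives $v=\eps v_1+\mathcal B(v)$,
where
\[
  v_1(t)=\int_{T_0}^tJ_{s,t}G\eta(s)\,ds,\qquad
  \mathcal B(v)(t)=\sum_{j=2}^m\frac1{j!}\int_{T_0}^t
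  J_{s,t}D^jN(u(s))\,v(s)^{\otimes j}\,ds .
\]
By Assumption~\ref{a:2}, some $R_1=CR^C\ge1$ bounds $\|v_1\|_\infty$ and the
sum of the norms of the multilinear terms of $\mathcal B$. The continuous
function $\mu(t)=\sup_{[T_0,t]}\|v\|$ starts at $0$ and satisfies
$\mu\le\eps R_1+R_1\mu^2$ while $\mu\le1$. If $4\eps R_1^2<1$, it cannot
reach $2\eps R_1$. Otherwise
$\mu\le4\eps R_1^2(\|u\|_\infty+\|u^\eps\|_\infty)$. Hence $v=O(\eps)$.

For $j\ge2$, let $v_j$ be the coefficient of $\eps^j$ in
$\mathcal B(\eps v_1+\dots+\eps^{j-1}v_{j-1})$. As $\mathcal B$ has no
constant or linear term, repeated substitution in $v=\eps v_1+\mathcal B(v)$
gives $v=\sum_{j\le n}\eps^jv_j+O(\eps^{n+1})$ for every $n$. By induction,
$v_j(t)$ is the integral over $I^j$ of $\eta^{\otimes j}$ against a kernel
that does not depend on $\eta$ and has $\VV$-norm $\lesssim1$. For $j=1$ this
is the bound on $J_{s,t}g_k$. Consequently
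\[
  Y(W+\eps\bar\eta)=Y+\sum_{j=1}^n\eps^j\,(a_j,\eta^{\otimes j})
  +O(\eps^{n+1}),
\]
where $(\cdot,\cdot)$ is the $L^2$ inner product, the kernels $a_j$ are
symmetric, $|a_j|\lesssim1$, and $a_1(s)=G^*K_{s,T}\psi$.

Let $Y=\sum_nI_n(f_n)$ be the conditional chaos expansion. For
$\zeta\in L^2(I,\R^d)$, put
$\mathcal E(\zeta)=\exp(\int_I\zeta\,dW-\frac12\|\zeta\|_2^2)$. The
Cameron--Martin formula gives
\[
  \E_0\big[Y(W+\eps\bar\eta)\,\mathcal E(\zeta)\big]
  =\sum_n\big(f_n,(\zeta+\eps\eta)^{\otimes n}\big),
\]
and the right side is an entire $L^2(\Omega)$-valued function of $\eps$.
Comparing the coefficients of $\eps^j$, we obtain
\[
  \E_0\big[(a_j,\eta^{\otimes j})\,\mathcal E(\zeta)\big]
  =\sum_n\binom nj\big(f_n,\zeta^{\otimes(n-j)}\otimes\eta^{\otimes j}\big).
\]
Let $\zeta$ and $\eta$ range over a countable dense set. It follows that the
square-integrable kernel $a_j$ has chaos expansion
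$\sum_n\binom njI_{n-j}(f_n)$. By (M1), $\MD^jY=j!\,a_j$, and (M2) completes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:smooth}]
By Lemma~\ref{l:Dinfty}, the conditional Malliavin matrix of $\Pi u(T)$ is
the restriction of $\MM$ to $S$. Apply (M3) conditionally. By Jensen's and
H\"older's inequalities, the constants $C_\beta$ are integrable. So the
characteristic function of $\Pi u(T)$ decays faster than any power, and the
density is $C^\infty$.
\end{proof}

\section{Bounds on the linearized equation}\label{sec:linear}

This section is needed only for Theorems~\ref{th:acA} and~\ref{th:acB}, and
uses only Assumption~\ref{a:1}. If $L$ is coercive, the first lemma is the
usual energy inequality.

\begin{lemma}\label{l:energy}
There are constants $C_0,\delta_0>0$ such that, for $\delta\le\delta_0$,
every $v\in\Wc([0,\delta])$ with $r=v'-Lv\in L^2(\HH)$ satisfies
\begin{equation}\label{eq:energy}
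  \sup|v|+\|v\|_{L^2(\VV)}\le C_0\big(|v(0)|+\|r\|_{L^1(\HH)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix one realization of $u$ for which Assumption~\ref{a:1} holds. Let
$\kappa(s)<\infty$ be the norm of $\phi\mapsto J_{s,\cdot}\phi$ from $\HH$ to
$C([s,T],\HH)\cap L^2([s,T],\VV)$. The map
$s\mapsto J_{s,t}\phi=K_{s,t}^*\phi$ is weakly continuous in $\HH$. So
$\kappa$ is lower semicontinuous, by Fatou's lemma and the weak lower
semicontinuity of both norms. By Baire's theorem, $\kappa\le\kappa_0$ on some
nondegenerate compact interval in $(0,T)$.

Translate $v$ into that interval, where it solves $v'=DF(u)v+r-DN(u)v$. By
\eqref{eq:duhamel} and Minkowski's inequality, the left side of
\eqref{eq:energy} is at most
\[
  \kappa_0\big(|v(0)|+\|r\|_{L^1(\HH)}+C\delta^{1/2}\|v\|_{L^2(\VV)}\big).
\]
For small $\delta$ the last term can be absorbed.
\end{proof}

\begin{lemma}\label{l:time}
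Every $\rho\in\Wc$ satisfies $\Delta_h(\rho)=o(h^{1/2})$ in the norm of
$\HH$. Almost surely, on every compact subinterval of $(0,T)$, we have
$\Delta_h(X)=o(h^{1/2})$ in the norm of $\VV$.
\end{lemma}

\begin{proof}
The increment $\rho(\cdot+h)-\rho$ is $o(1)$ in $L^2(\VV)$ and $O(h)$ in
$L^2(\VV')$. Since $|x|^2\le\|x\|\,|x|_{\VV'}$, the first claim follows.

For the second, let $v=\chi X$ with $\chi\in C_c^\infty(0,T)$. Then
\[
  r=v'-Lv=\chi'X+\chi\big(LGW+N(u)+f\big)\in L^2(\R,\HH).
\]
Complexify the spaces and take Fourier transforms in time. The vectors
$x=\hat v(\tau)$ and $y=\hat r(\tau)$ satisfy $i\tau x-Lx=y$. Pairing this
equation with $x$, and applying \eqref{eq:energy} to $e^{i\tau t}x$, we get
\[
  |\tau|\,|x|^2\le C\|x\|^2+|y|^2/|\tau|,\qquad
  \|x\|^2\le C\big(|x|^2/\delta+\delta|y|^2\big)\quad(\delta\le\delta_0).
\]
For large $|\tau|$, take $\delta=2C^2/|\tau|$ and substitute the first
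inequality in the second. This gives $|\tau|\,\|x\|^2\le C'|y|^2$, so
$\int|\tau|\,\|\hat v\|^2\,d\tau<\infty$. The function
$h^{-1}|e^{i\tau h}-1|^2$ is at most $2|\tau|$ and tends to $0$ with $h$. By
Plancherel's theorem and dominated convergence,
$\int\|v(t+h)-v(t)\|^2\,dt=o(h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ac}]
We use the classical device of slicing Wiener space along finitely many
Cameron--Martin directions. Let $\nu=\dim S$, and define
$A:L^2(I,\R^d)\to S$ by $A\eta=\Pi\int_IJ_{s,T}G\eta(s)\,ds$. Then $AA^*$ is
the restriction of $\MM$ to $S$, so $A$ is almost surely onto. Almost surely,
therefore, some $\eta_1,\dots,\eta_\nu$ from a fixed countable dense set are
mapped by $A$ to a basis of $S$.

Fix such a tuple and a Borel null set $E\subset S$. Consider the event that
$u$ solves \eqref{eq:spde} in $C((0,T],\VV)$, that Assumption~\ref{a:1}
holds, that the $A\eta_i$ form a basis, and that $\Pi u(T)\in E$. It suffices
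to show that this event is null. By the Cameron--Martin and Fubini theorems,
it is enough to fix $W$ and to prove that the set $\Zc$ of those
$z\in\R^\nu$ for which $W+\sum_iz_i\bar\eta_i$ lies in the event is Lebesgue
null.

Use a superscript $z$ for objects built from this shifted path, and regard
$A^z$ as the map from $\R^\nu$ to $S$ with columns $A^z\eta_i$. Let $\Zc_n$
consist of the $z\in\Zc$ for which $\sup_I\|u^z\|$,
$\sup_I|J^z_{s,T}|_{\HH\to\HH}$ and $|(A^z)^{-1}|$ are at most $n$. Then
$\Zc=\bigcup_n\Zc_n$.

Let $z,\tilde z\in\Zc_n$, and put $v=u^{\tilde z}-u^z$ and
$\eta=\sum_i(\tilde z_i-z_i)\eta_i$. We have $v(T_0)=0$ and
$|v'-Lv|\le C_n\|v\|+|G\eta|$. Apply \eqref{eq:energy} on consecutive
intervals that are short enough for the term $C_n\|v\|$ to be absorbed. With
a new $C_n$, this gives $\|v\|_{L^2(I,\VV)}\le C_n|\tilde z-z|$. Moreover
$v'=DF(u^z)v+G\eta+e$ with $|e|\le C_n\|v\|^2$, so \eqref{eq:duhamel} yields
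\[
  \big|\Pi u^{\tilde z}(T)-\Pi u^z(T)-A^z(\tilde z-z)\big|
  \le C_n|\tilde z-z|^2 .
\]
On any subset of $\Zc_n$ of diameter at most $1/(2nC_n)$, the map
$z\mapsto\Pi u^z(T)$ thus has a $2n$-Lipschitz inverse. Such a subset is a
Lipschitz image of part of $E$, and so is null. Countably many of these
subsets cover $\Zc$.
\end{proof}

\end{document}
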